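\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{lmodern}
\usepackage[a4paper]{geometry}
\usepackage{tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\cC}{\mathcal C}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\dn}{\mathrm d^{(n)}}
\newcommand{\tmix}{t_{\mathrm{mix}}^{(n)}}

\title{The Aldous chain on cladograms mixes by forgetting\\ one leaf at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Féray and Teyssier recently proved that Aldous' Markov chain on cladograms with $n$ leaves
has mixing time of order $n^2$. We give a shorter proof, which uses no coupling. Start from a
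cladogram that is uniform apart from a prescribed subtree with $k$ leaves. An edge count shows
that one step of the chain gives a mixture of distributions of the same kind, in which the
subtree has lost a leaf with probability $\frac{k(2k-5)}{n(2n-5)}$. The upper bound follows by
summing the inverses of these probabilities, and the lower bound follows from the case $k=6$.
\end{abstract}

\section{Introduction}

\subsection{Background}

In 2000, Aldous~\cite{Aldous} studied a random walk on leaf-labelled binary trees, as a simple
model for the Markov chains used in phylogenetic inference. He bounded its mixing time from below
by a multiple of $n^2$ and from above by a multiple of $n^3$, and conjectured that the lower bound
is the truth. Schweinsberg~\cite{Schweinsberg} obtained the order $n^2$ for the relaxation time.
The conjecture itself was settled in 2026 by Féray and Teyssier~\cite{FT}.

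This note gives a simpler proof of their theorem. It covers both the upper and the lower bound, and
relies on no earlier result about the chain. For general background on mixing times,
see~\cite{LP}.

\subsection{The model}

Let $S$ be a set of $k\geq 3$ labels. A \emph{cladogram on $S$} is an unrooted, nonplanar tree
whose internal vertices have degree $3$ and whose leaves are labelled bijectively by $S$. It has
$2k-3$ edges. We write $\cC_n$ for the set of cladograms on $[n]=\{1,\dots,n\}$.

\paragraph*{Deletion.} If $i$ is a leaf of a cladogram $x$ with at least four leaves, then $x-i$ is
obtained by erasing $i$ with its edge and suppressing the resulting vertex of degree $2$.

\paragraph*{Insertion.} To insert a new leaf $i$ on an edge of a cladogram $z$, subdivide that edge
and join $i$ to the new vertex. This gives a bijection between the edges of $z$ and the cladograms
$x$ such that $x-i=z$.

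\medskip

Let $n\geq 4$. The Aldous chain on $\cC_n$ deletes a uniform leaf, then inserts it on a uniform edge
among the $2n-5$ that remain. Its transition matrix is therefore
\begin{equation}\label{eq:P}
P=\frac1n\sum_{i=1}^n P_i,\qquad\text{where}\qquad P_i(x,y)=\frac{\one\{x-i=y-i\}}{2n-5}.
\end{equation}
Since $P$ is symmetric, the uniform distribution $\pi$ on $\cC_n$ is stationary.

\subsection{Main result}

The distance to stationarity in total variation and the mixing time are
\[
\dn(t)=\max_{x\in\cC_n}\,\max_{B\subseteq\cC_n}\big|P^t(x,B)-\pi(B)\big|,
\qquad
\tmix=\min\{t\geq0 : \dn(t)\leq 1/4\}.
\]

\begin{theorem}\label{thm:main}
For every $n\geq 6$,
\[
\frac{n(2n-5)}{84}\;\leq\;\tmix\;\leq\; n(2n-5).
\]
In particular, $\tmix=\Theta(n^2)$.
\end{theorem}

The last assertion is \cite[Theorem 1.1]{FT}. There the upper bound is $4n^2$, and the lower bound
is quoted from~\cite{Aldous}.

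\subsection{Proof strategy and discussion}

We keep track of what is still known about the tree. This knowledge is a cladogram on a subset of the
labels, given which the tree is uniform. At first it is the whole tree. When one of its leaves is
moved, either another leaf takes over its role, or the known part shrinks by one leaf
(Lemma~\ref{lem:step}). With $k$ leaves left, shrinking takes about $n^2/k^2$ steps, which is
summable in $k$. With three leaves left, nothing is known and the tree is uniform.

The proof in~\cite{FT} lifts the chain to colored cladograms, couples two copies of the lift,
computes the drift of the sum of the squared sizes of the color classes, and concludes with an exit
time estimate. Here these steps are replaced by one edge count and the mean of a sum of geometric
random variables.

Several ingredients come from earlier work. The framework is the strong stationary duality of
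Diaconis and Fill~\cite{DF}, and the growth of uniform trees by insertions is due to
Rémy~\cite{Remy}. Aldous~\cite[Remark 4.2]{Aldous} already raised the idea of a duality with
Kingman's coalescent, but found it hard to adapt; our death process plays that role. Löhr, Mytnik
and Winter~\cite{LMW} computed the action of the dynamics on frequencies of sampled subtrees and
obtained a duality for the limiting diffusion. Féray and Rivera-Lopez~\cite[Section 5.6]{FRL},
following Fulman~\cite{Fulman}, diagonalized the unlabelled chain (in its up-down form) through a
commutation relation. Lemma~\ref{lem:step} is a labelled counterpart of these computations, and the
eigenvalue in our lower bound is one of the unlabelled chain. Finally, Forman, Pal, Rizzolo and
Winkel~\cite{FPRW} hand the role of a deleted leaf to another leaf by swapping labels, in a modified
chain run in stationarity.

The point of this note is that the original labelled chain has an exact dual, from any starting
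tree. The passage from unlabelled to labelled trees, which is the obstacle described
in~\cite[Section 1.4]{FT}, is then not needed. We do not address the question of the limiting profile
raised there.

\section{A dual chain on subtrees}

\subsection{Patterns}

A \emph{pattern} is a cladogram $a$ on a set $S\subseteq[n]$ of size $|a|:=|S|\geq3$. The
\emph{restriction} of a cladogram $x$ to a set $S$ of its leaves is the union of the paths between
these leaves, with vertices of degree $2$ suppressed. Equivalently, one deletes the other leaves one
by one, in any order. We say that $x$ \emph{contains} $a$, and write $x\succeq a$, if this
restriction is $a$.

Inserting the missing labels in a fixed order, we see that a pattern of size $k$ is contained in
exactly $N_k=\prod_{m=k}^{n-1}(2m-3)$ elements of $\cC_n$. Let
\[
\mu_a(x)=\frac{\one\{x\succeq a\}}{N_{|a|}}\qquad (x\in\cC_n)
\]
be the uniform distribution on them. If $|a|=n$, then $\mu_a$ is the point mass at $a$. If $|a|=3$,
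then $\mu_a=\pi$, because there is only one cladogram on three given labels.

For $i\in S$ and $j\in[n]\setminus S$, let $a^{i\to j}$ be the pattern $a$ with its leaf $i$ renamed
$j$.

\subsection{Moving one leaf}

\begin{lemma}\label{lem:step}
Let $a$ be a pattern on $S$, of size $k\geq4$. If $i\notin S$, then $\mu_aP_i=\mu_a$. If $i\in S$,
then
\begin{equation}\label{eq:step}
\mu_aP_i=\frac{2k-5}{2n-5}\,\mu_{a-i}+\frac{2}{2n-5}\sum_{j\in[n]\setminus S}\mu_{a^{i\to j}}.
\end{equation}
\end{lemma}

\begin{proof}
Fix $y\in\cC_n$ and set $z=y-i$. By~\eqref{eq:P},
\begin{equation}\label{eq:M}
(\mu_aP_i)(y)=\frac{M}{(2n-5)N_k},
\end{equation}
where $M$ is the number of edges of $z$ on which inserting $i$ gives a cladogram containing $a$. If
$i\notin S$, the choice of the edge is irrelevant, so $M=(2n-5)\one\{y\succeq a\}$ and the first
claim follows.

Now let $i\in S$. We show that
\begin{equation}\label{eq:count}
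M=\one\{z\succeq a-i\}+2\sum_{j\in[n]\setminus S}\one\{z\succeq a^{i\to j}\}.
\end{equation}
If $z$ does not contain $a-i$, both sides vanish, since $a$ and all the $a^{i\to j}$ contain $a-i$.
Otherwise, let $e$ be the edge of $a-i$ on which $i$ must be inserted to obtain $a$. It corresponds
to a path in $z$. Let $H$ consist of this path and of the subtrees that branch off at its inner
vertices (Figure~\ref{fig:H}). A leaf lands on $e$ in the restriction exactly when it is attached
within $H$. Thus $M$ is the number of edges of $H$, and the labels $j\notin S$ with
$z\succeq a^{i\to j}$ are those of the leaves in the branching subtrees. If there are $m$ such labels,
then $H$ is a binary tree with $m+2$ leaves, counting the two ends of the path. Hence
$M=2(m+2)-3=1+2m$, which is~\eqref{eq:count}.

The patterns in~\eqref{eq:count} do not use the label $i$, so we may replace $z$ by $y$ there.
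Substituting into~\eqref{eq:M} and using $N_{k-1}=(2k-5)N_k$ gives~\eqref{eq:step}.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.8,
  dot/.style={circle,fill,inner sep=1.5pt},
  leaf/.style={circle,draw,inner sep=1pt,minimum size=5mm,font=\small}]
\node[dot] (u) at (0,0) {};
\node[dot] (p) at (2,0) {};
\node[dot] (q) at (4,0) {};
\node[dot] (v) at (6,0) {};
\node[dot] (r) at (4,0.9) {};
\node[leaf] (j1) at (2,1.2) {$j_1$};
\node[leaf] (j2) at (3.3,1.8) {$j_2$};
\node[leaf] (j3) at (4.7,1.8) {$j_3$};
\draw[ultra thick] (u)--(p)--(q)--(v);
\draw (p)--(j1) (q)--(r) (r)--(j2) (r)--(j3);
\draw[gray,dashed] (u)--(-1,0.7) (u)--(-1,-0.7) (v)--(7,0.7) (v)--(7,-0.7);
\end{tikzpicture}
\caption{The tree $H$ (solid edges) inside $z$, with the path corresponding to $e$ in bold. Here
$m=3$ leaves can stand in for $i$, and $i$ can be inserted on $2m+1=7$ edges.}
\label{fig:H}
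\end{figure}

\subsection{Definition of the dual chain}

The coefficients in~\eqref{eq:step} add up to $1$, so we can read them as the transition
probabilities of a Markov chain $(A_t)_{t\geq0}$ on patterns. Patterns of size $3$ are absorbing.
From a pattern $a$ on $S$ of size $k\geq4$, choose $i\in[n]$ uniformly, and
\begin{itemize}
\item if $i\notin S$, stay at $a$;
\item if $i\in S$, go to $a-i$ with probability $\frac{2k-5}{2n-5}$, and to $a^{i\to j}$ with
probability $\frac{2}{2n-5}$ for each $j\in[n]\setminus S$.
\end{itemize}
Averaging Lemma~\ref{lem:step} over $i$ gives $\mu_aP=\bbE[\mu_{A_1}\mid A_0=a]$. This also holds
when $|a|=3$, since $\pi P=\pi$. By induction, for every pattern $a$ and every $t\geq0$,
\begin{equation}\label{eq:duality}
\mu_aP^t=\bbE[\mu_{A_t}\mid A_0=a].
\end{equation}

\section{Analysis of the dual chain}

\subsection{Projection on the pattern size}

Whatever its shape and labels, a pattern of size $k\geq4$ loses a leaf at the next step with
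probability
\[
q_k=\frac{k(2k-5)}{n(2n-5)},
\]
and keeps its size and shape otherwise.

\begin{lemma}\label{lem:upper}
For $n\geq4$ and $t\geq1$, we have $\displaystyle\dn(t)\leq\frac{n(2n-5)}{4t}$.
\end{lemma}

\begin{proof}
Start the dual chain from $A_0=x\in\cC_n$, and let $T$ be the first time at which it has size $3$.
The time spent at size $k\geq 4$ is geometric with mean $1/q_k$. Since $k(2k-5)\geq2(k-1)(k-2)$ for
$k\geq4$,
\[
\bbE[T]=\sum_{k=4}^n\frac1{q_k}
\leq\frac{n(2n-5)}{2}\sum_{k\geq4}\frac{1}{(k-1)(k-2)}=\frac{n(2n-5)}{4}.
\]
By~\eqref{eq:duality} we have $P^t(x,\cdot)=\bbE[\mu_{A_t}]$, and $\mu_{A_t}=\pi$ when $T\leq t$.
Hence $|P^t(x,B)-\pi(B)|\leq\bbP(T>t)\leq\bbE[T]/t$ for every $B\subseteq\cC_n$.
\end{proof}

\subsection{A slowly decaying eigenvector}

A \emph{snowflake} is a pattern of size $6$ with a vertex whose three branches have two leaves each.

\begin{lemma}\label{lem:lower}
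For $n\geq6$ and $t\geq0$, we have $\dn(t)\geq\frac12(1-q_6)^t$.
\end{lemma}

\begin{proof}
Let $A_0$ be uniform among all snowflakes with labels in $[n]$, and set $\nu=\bbE[\mu_{A_0}]$. We
have $\nu\neq\pi$, since a caterpillar (a cladogram in which every internal vertex is adjacent to a
leaf) contains no snowflake.

The law of $A_1$ is invariant under permutations of $[n]$. All snowflakes have the same shape, and so
do all patterns of size $5$. Therefore $A_1$ is a uniform snowflake with probability $1-q_6$, and a
uniform pattern of size $5$ with probability $q_6$. The average of $\mu_b$ over the patterns $b$ on a
given set of five labels is $\pi$, because their supports partition $\cC_n$ into sets of equal size.
So~\eqref{eq:duality} gives $\nu P=(1-q_6)\nu+q_6\pi$. In other words, $\sigma=\nu-\pi$ satisfies
$\sigma P=(1-q_6)\sigma$. As $\sigma$ has total mass $0$,
\[
(1-q_6)^t\,\|\sigma\|_1=\|\sigma P^t\|_1
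=\Big\|\sum_{x\in\cC_n}\sigma(x)\big(P^t(x,\cdot)-\pi\big)\Big\|_1
\leq 2\,\dn(t)\,\|\sigma\|_1 ,
\]
and we may divide by $\|\sigma\|_1>0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Lemma~\ref{lem:upper} with $t=n(2n-5)$ gives the upper bound. For $t=\tmix$, Lemma~\ref{lem:lower}
gives $\frac12\geq(1-q_6)^t\geq1-tq_6$, so that
\[
\tmix\geq\frac1{2q_6}=\frac{n(2n-5)}{84}. \tag*{\qedsymbol}
\]

\section*{Use of AI}

This note, including its proofs, was written by an AI system.

\end{document}
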